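\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\md}{md}

\begin{document}

\title[Exotic involutions with non-simply-connected complements]{Exotic involutions whose fixed surfaces have non-simply-connected complements}
\author{Claude}
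\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo and Tagliente proved that an involution of nonzero Real Seiberg--Witten degree on a non-spin $4$-manifold has infinitely many exotic copies if the complement of its fixed surface is simply-connected. We remove both topological hypotheses whenever some fixed component is a projective plane, or a sphere whose self-intersection is not divisible by $4$. We also treat a range of finite and cyclic complement groups. As applications, every anti-holomorphic involution with fixed points on a K3 surface has infinitely many exotic copies, and so does every smooth projective plane in $S^4$. We also obtain infinitely many smooth structures on $L(4,1)\times[0,1]$. The main ingredient is a $2$-knot of Real degree $3$ whose double branched cover is $S^4$ and whose $4$-fold branched cover is simply-connected.
\end{abstract}

\maketitle

\section{Introduction}

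Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold, and $c$ is an orientation-preserving smooth involution on $X$ whose fixed locus $F$ is a nonempty surface. Two involutions are \emph{topologically} (resp.\ \emph{smoothly}) \emph{equivalent} if they are conjugate by an orientation-preserving homeomorphism (resp.\ diffeomorphism). An \emph{exotic family} consists of involutions lying in one topological equivalence class and in distinct smooth ones.

Miyazawa \cite{Miy} and Hughes--Kim--Miller \cite{HKM} found an infinite exotic family on $\CPbar$ by means of the Real Seiberg--Witten degree, and Baraglia \cite{Bar} found such families on many equivariant blow-ups. Jo and Tagliente \cite[Theorem 1.1]{JT} dispensed with the blow-up. In the notation recalled in Section \ref{sec:RSW}, their gauge-theoretic hypothesis is
\begin{equation}\label{eq:star}
b_1(X)^{-c}=0,\text{ and some Real spin$^c$ structure $\fs$ has } d(\fs)=b_+(X)^{-c} \text{ and } \deg_R(X,c,\fs)\neq0. \tag{$*$}
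\end{equation}
They also assume that $X$ is non-spin and that $X-F$ is simply-connected.

The non-spin assumption has since become avoidable. Kang--Park--Taniguchi \cite{KPT} found a Cappell--Shaneson $2$-knot of Real degree $3$ with standard double branched cover. Min \cite{Min} applied it to $S^2\times S^2$ and announced an extension of \cite{JT} to a class of spin manifolds. There is also a computer-assisted proof that the homotopy sphere used in \cite{JT} is standard \cite{Std}. This paper is concerned with the other assumption, that $X-F$ is simply-connected.

\begin{theorem}\label{thm:main}
Suppose that $(X,c)$ satisfies \eqref{eq:star} and one of the following conditions.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item Some component of $F$ is a projective plane, or is a $2$-sphere whose self-intersection is not divisible by $4$.
\item The group $\pi_1(X-F)$ is finite, and its order is not divisible by $4$.
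\item The group $\pi_1(X-F)$ is generated by a meridian of a component of $F$ that is not a $2$-sphere.
\end{enumerate}
Then $c$ belongs to an infinite exotic family $\{c_n\}_{n=0}^\infty$ of involutions on $X$, with $c_0=c$. The family stays exotic after any number of equivariant blow-ups at fixed points. If $b_1(X)=0$, then no $c_n$ with $n\geq1$ is anti-symplectic for an orientation-compatible symplectic form.
\end{theorem}

Under condition (1), the groups $\pi_1(X)$ and $\pi_1(X-F)$ are otherwise unrestricted, since the construction takes place in a neighborhood of one fixed component. The theorem of Jo and Tagliente is the case of (2) in which the group is trivial and $X$ is non-spin. Our proof does not use \cite{KPT} or \cite{Std}.

Let $Q:=X/\langle c\rangle$, and let $B\subset Q$ be the image of $F$. Smooth surfaces in $Q$ form an \emph{exotic family} if they are topologically ambient isotopic and no two are smoothly isotopic. The next result extends \cite[Theorem 1.2]{JT}.

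\begin{theorem}\label{thm:isotopy}
Suppose that $(X,c)$ satisfies \eqref{eq:star} and condition \textup{(1)} or \textup{(2)}, and that $Q$ is simply-connected. Then $B$ belongs to an infinite exotic family of surfaces in $Q$.
\end{theorem}

For anti-symplectic involutions the conditions simplify.

\begin{corollary}\label{cor:symplectic}
Let $(X,\omega)$ be symplectic with $b_1(X)=0$ and $b_+(X)\equiv3\pmod4$, and let $c^*\omega=-\omega$. If $F$ has a component of positive Euler characteristic, or if $\pi_1(X-F)$ is generated by a meridian, then the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

For instance, this applies to every nonsingular real surface in $\mathbb{CP}^3$ of degree divisible by $4$ whose real locus has a spherical component. It also applies to the surfaces of general type in \cite{JT}, with no need to compute a fundamental group. For K3 surfaces no condition on $F$ remains.

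\begin{theorem}\label{thm:K3}
Every anti-holomorphic involution with fixed points on a K3 surface belongs to an infinite exotic family.
\end{theorem}

Miyazawa \cite{Miy} proved that the standard projective plane in $S^4$ has infinitely many exotic copies. Bohm and Montague \cite{BM} proved the same for all deform-spun projective planes. We obtain the general case.

\begin{theorem}\label{thm:RP2}
Every smoothly embedded $\RP^2\subset S^4$ belongs to an infinite exotic family of surfaces.
\end{theorem}

The local model behind condition (1) is of independent interest.

\begin{theorem}\label{thm:lens}
There are smooth $4$-manifolds $U_0=L(4,1)\times[0,1],U_1,U_2,\dots$, all homeomorphic rel boundary, no two of which are orientation-preservingly diffeomorphic.
\end{theorem}

\begin{remark}
One would like to know that \eqref{eq:star} alone suffices in Theorem \ref{thm:main}. We do not prove this. The basic case left out is the linear involution on $S^4$. A topologically unknotted $2$-knot with Real degree greater than $1$ and standard double branched cover would settle every case by connected sum. A smoothly knotted $2$-sphere with infinite cyclic group has been announced in \cite{OAI}, but we do not know its Real degree.
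\end{remark}

\subsection*{Outline of the proofs}
As in \cite{Miy,Bar,JT}, the basic operation is to add a $2$-knot $K$ to $B$. If a meridian of $B$ has order $k$, this preserves $\pi_1(Q-B)$ provided that the $k$-fold branched cover of $K$ is simply-connected. The knots of \cite{Miy} and \cite{KPT} have this property for $k=2$, but not for $k=4$. On the other hand, the relation available near a Lagrangian sphere or projective plane is exactly that the meridian of $B$ has order dividing $4$.

We start from the $2$-twist spin of the pretzel knot $P(-2,3,7)$. Surgery on this $2$-knot gives a mapping torus $M$, and we produce a new $2$-knot by surgering a different loop $x\subset M$. Changing the loop in this way is an old device; see \cite{PS}. Baraglia's fiber sum formula shows that the Real degree is still $3$. The fiber of $M$ is a surgery on the figure-eight knot, and we choose $x$ so that killing $x^4$ makes the square of the figure-eight meridian central. The group then becomes cyclic. The double branched cover of the new knot is a Gluck twist on a twist-roll spin of the figure-eight knot, which is standard by Naylor--Schwartz \cite{NS}. Inserting the knot together with its mirror image gives an explicit $s$-cobordism. Under condition (1), this $s$-cobordism is supported in a collar with virtually cyclic fundamental group, so Freedman's theory applies whatever $\pi_1(X-F)$ is.

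For condition (3) we insert the same building block along rim tori. This is a variant of rim surgery \cite{FS} and twisted rim surgery \cite{Kim,KR}, which Fintushel--Stern--Sunukjian \cite{FSS} used to construct exotic cyclic actions. The effect on the Real degree depends on a spin structure on $F$. We use three tori, so that at least one of them has an effect.

\subsection*{Organization of the paper}
Section \ref{sec:top} constructs the block and proves the topological statements. Section \ref{sec:RSW} computes its effect on the Real degree. Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:isotopy} and Corollary \ref{cor:symplectic}. Section \ref{sec:applications} proves the remaining theorems.

\section{Topological equivalence}\label{sec:top}

We use the following conventions.
\begin{itemize}[leftmargin=2em]
\item $\nu$ denotes a closed tubular neighborhood, and $S^1=\mathbb{R}/\Z$.
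\item Given an unbranched double cover $\wt A\to A$, a loop in $A$ is \emph{even} if it lifts to a loop, and \emph{odd} otherwise.
\item If $v$ is a primitive class on a $3$-torus in $\partial A$, then $A(v)$ is obtained by attaching $T^2\times D^2$ with $\partial D^2$ glued to $v$.
\item A group is called \emph{good} if it is poly-(finite or cyclic). The topological $s$-cobordism theorem for $4$-manifolds holds over such groups \cite[Theorem 7.1A]{FQ}.
\end{itemize}

\subsection{The block}
The closure of the $3$-braid $\sigma_1\sigma_2^{-1}$ is an unknot. Its double branched cover is therefore $S^3$, and the covering involution is a rotation $\tau$. The braid axis lifts to a fibered knot $J$ of genus one whose monodromy has trace $3$, that is, to the figure-eight knot. Let $E$ be the exterior of $J$, with meridian $\mu$ and longitude $\lambda$. The involution $\tau$ preserves each fiber of $E$, acts trivially on $H_*(E)$, and acts on $\partial E$ as translation by $\lambda/2$. Let $L\subset\Int E$ be its fixed circle.

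Surgery with coefficient $-1/2$ on the axis adds two full twists to the braid. The new braid $(\sigma_1\sigma_2)^6\sigma_1\sigma_2^{-1}$ is conjugate to $(\sigma_1\sigma_2)^5\sigma_1^2$, whose closure is $P:=P(-2,3,7)$. This surgery lifts to $(-1)$-surgery on $J$, and we orient $\lambda$ so that its slope is
\[
m:=\mu+\lambda .
\]
The resulting homology sphere $Y$ is thus the double cover of $S^3$ branched along $P$. We again write $\tau$ for its covering involution, whose fixed circle is $L$.

Consider the free involution $c_2(\theta,y)=(\theta+\frac12,\tau y)$, and set
\[
\wt N:=S^1\times E,\qquad N:=\wt N/\langle c_2\rangle,\qquad M:=(S^1\times Y)/\langle c_2\rangle=N(m).
\]
We call $N$ the \emph{block}. The manifolds $N$ and $M$ are the mapping tori of $\tau$ on $E$ and $Y$. Let $t$ be the class of the $S^1$ factor. Then $H_1(\partial N)$ has a basis $x,\mu,\lambda$ with
\begin{equation}\label{eq:x}
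2x=t-\lambda .
\end{equation}
The class $x$ is odd and projects to a generator of the fundamental group of the base circle. The classes $\mu$ and $\lambda$ are even. Represent $x$ by a section of $M$ contained in the attached $T^2\times D^2$, and let $Z\subset M$ be the complement of an open tubular neighborhood of this section.

\begin{lemma}\label{lem:group}
We have $\pi_1(N)/\langle\!\langle\mu\rangle\!\rangle\cong\Z$ and $\pi_1(Z)/\langle\!\langle x^4\rangle\!\rangle\cong\Z_4$. Both groups are generated by $x$.
\end{lemma}
\begin{proof}
The first statement holds because $\mu$ normally generates $\pi_1(E)$.

For the second, note that $\pi_1(Z)=\pi_1(M)$. In this group $t$ is central, being an orbit of a circle action, and $\lambda=\mu^{-1}$. So \eqref{eq:x} gives $x^4=t^2\mu^2$, and $\mu^2$ becomes central in the quotient. Let $\Pi$ be the image of $\pi_1(Y)$ in the quotient. Then $\Pi/\langle\mu^2\rangle$ is a quotient of $\pi_1(E)/\langle\!\langle\mu^2\rangle\!\rangle$. The latter is the dihedral group of order $10$, since $J$ is a $2$-bridge knot of determinant $5$. Hence $\Pi$ is solvable. It is also perfect, because $Y$ is a homology sphere. Therefore $\Pi=1$, and the claim follows from $\pi_1(M)/\pi_1(Y)=\langle x\rangle\cong\Z$.
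\end{proof}

\subsection{Three standard homotopy spheres}
Let $K$ be a classical knot with exterior $E(K)$, and let $\tau^a\rho^b(K)$ be its $a$-twist $b$-roll spin. The exterior of this $2$-knot is the complement of a loop homotopic to $\mu_K$ in $(S^1\times E(K))(t+a\mu_K+b\lambda_K)$; see \cite{Lit} and \cite[Proposition 2.1]{HKM}. Conventions for the signs of $a$ and $b$ will not matter. The two surgeries on this loop give $S^4$ and the Gluck twist along the $2$-knot.

\begin{theorem}[\cite{NS}]\label{thm:NS}
If $K$ has unknotting number one, then for all $a,b\in\Z$ the Gluck twist of $S^4$ along $\tau^a\rho^b(K)$ is diffeomorphic to $S^4$.
\end{theorem}

\begin{lemma}\label{lem:standard}
Surgery with either framing on any of the following loops gives $S^4$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item the loop $\mu$ in $\wt N(2x)$;
\item the loop $2x$ in $S^1\times Y$;
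\item the loop $x$ in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that homotopic embedded loops in a $4$-manifold are isotopic, and that $J$ has unknotting number one. Since $2x=t-\lambda$, part (a) is Theorem \ref{thm:NS} for $\tau^0\rho^{-1}(J)$.

Let $f:E\to S^1$ be the $\tau$-invariant fibration, and put $\Phi(\theta,y)=(\theta+f(y),y)$. This diffeomorphism of $\wt N$ commutes with $c_2$. On the boundary it fixes $t$, $\lambda$ and $x$, and sends $\mu$ to $t+\mu$. In particular, it carries the slope $-t+\mu+\lambda$ to $m$. It also carries the loop $\mu$ to the loop $t+\mu$, which is homotopic to $2x$ in $S^1\times Y=\wt N(m)$. So part (b) is Theorem \ref{thm:NS} for $\tau^{-1}\rho^{-1}(J)$.

For (c), write the surgered manifold as $N\cup V$, where $V$ is obtained from $T^2\times D^2$ by surgery on $x$. For either framing, $V$ is a regular neighborhood of a Montesinos twin, and the kernel of $H_1(\partial V)\to H_1(V)$ is spanned by $m$ and $x$. A linear automorphism of $\partial V$ extends over $V$ if it preserves this kernel and is congruent to the identity modulo $2$ \cite[Theorem 5.3]{Mon}. Apply this to the map fixing $x$ and $\lambda$ and sending $m$ to $m+2x=t+\mu$. It follows that $N\cup V$ is obtained by surgery on $x$ in $N(t+\mu)$. By means of $\Phi$, this is a surgery on $x$ in $N(\mu)$. Now $N(\mu)$ is the mapping torus of the rotation $\tau:S^3\to S^3$, so it is $S^1\times S^3$, and $x$ generates its fundamental group. Both surgeries on such a loop give $S^4$.
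\end{proof}

We shall combine Lemma \ref{lem:standard} with two elementary observations.

\begin{remark}\label{rmk:loops}
(a) Let $O\subset\Int B^3$ be an unknot. Then $B^3-\Int\nu O$ is a punctured solid torus whose meridian is the Seifert longitude of $O$. Let $A$ be a $4$-manifold with $\partial A=T^3$. Replace $\nu(S^1\times O)\subset S^1\times B^3$ by $A$, gluing a class $u$ to the $S^1$ factor and a class $v$ to the Seifert longitude. The result is the complement of a loop homotopic to $u$ in $A(v)$.

(b) Suppose that a neighborhood of a null-homotopic loop in a $4$-manifold is replaced by the complement of a loop in a closed manifold $A$. The effect is a connected sum with one of the two surgeries on the loop in $A$. If both surgeries are $S^4$, the new manifold is diffeomorphic to the old one, by a map that is the identity outside a ball containing the loop.
\end{remark}

\subsection{Doubling}
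Let $(A,C)$ be one of the following two pairs, with the indicated element $\kappa\in\pi_1(C)$.
\begin{enumerate}[label=(\Roman*),leftmargin=2.5em]
\item $A=Z$, the circle $C=S^1\times\{*\}\subset\partial Z=S^1\times S^2$ represents $x$, and $\kappa=x^4$.
\item $A=N$, the linear torus $C\subset\partial N$ is spanned by $x$ and $\mu$, and $\kappa=\mu$.
\end{enumerate}
Write $\partial A=C\times S^k$, where $k=2$ in case (I), and $k=1$ with $S^1$ representing $\lambda$ in case (II). Choose a disk $D^k\subset S^k$, and set
\[
W:=A\times[0,1],\qquad R:=C\times D^k\times[\tfrac13,\tfrac23]\subset\partial W,\qquad R':=\partial W-\Int R .
\]
Thus $R$ is $S^1\times B^3$ or $T^2\times D^2$. Given an embedding of $R$ in the interior of a $4$-manifold $U$, we call
\[
U':=(U-\Int R)\cup R'
\]
the result of \emph{doubling} along $C$, of type (I) or (II). The manifold $R'$ is the union of $A$, $-A$, and the product of $C$ with a three-holed $(k+1)$-sphere. So doubling replaces the neighborhoods of two parallel copies of $C$ by $A$ and $-A$.

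\begin{proposition}\label{prop:scob}
Let $U$ be compact and connected, and suppose that a push-off of $\kappa$ to $\partial R$ is null-homotopic in $U-\Int R$. Then
\[
V:=(U\times[0,1])\cup_{R\times\{1\}}W
\]
is an $s$-cobordism rel boundary from $U$ to $U'$. If $\pi_1(U)$ is good, there is a homeomorphism $U\to U'$ that is the identity on the boundary and is homotopic in $V$, rel boundary, to the inclusion of $U$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:group}, killing $\kappa$ in $\pi_1(C)$ or in $\pi_1(A)$ gives the same cyclic group $\Gamma=\langle x\rangle$. Since $\kappa$ is trivial in $\pi_1(U)$, van Kampen's theorem shows that $\pi_1(U)\to\pi_1(V)$ is an isomorphism.

The group $\pi_1(R')$ is generated by two copies of $\pi_1(A)$ that share $\pi_1(C)$. Hence killing $\kappa$ in $\pi_1(R')$ also gives $\Gamma$. The resulting map $\pi_1(\partial R)\to\Gamma$ agrees with the one that factors through $\pi_1(R)$. As $\kappa$ is trivial in $\pi_1(U-\Int R)$, the groups $\pi_1(U)$ and $\pi_1(U')$ are both the pushout of
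\[
\pi_1(U-\Int R)\longleftarrow\pi_1(\partial R)\longrightarrow\Gamma .
\]
Thus $\pi_1(U')\to\pi_1(V)$ is an isomorphism as well.

The manifold $A$ fibers over the circle, and $\pi_1(A)\to\pi_1(V)$ factors through the fundamental group $\Z$ of the base. The inclusion $C\to A$ is a homology equivalence on the corresponding infinite cyclic covers. Indeed, up to homotopy it is the inclusion of a point in the punctured homology sphere $Y$ in case (I), and of $\mu$ in $E$ in case (II). The chain complex of $(V,U)$ over $\Z[\pi_1(V)]$ is therefore induced from an acyclic, finite, based complex over $\Z[\Z]$. Since $\operatorname{Wh}(\Z)=0$, the inclusion $U\to V$ is a simple homotopy equivalence. By duality, so is $U'\to V$. The last assertion follows from the $s$-cobordism theorem.
\end{proof}

Now suppose that $U\subset Q-B$, that $x$ is embedded as an odd loop, and, in type (II), that $\mu$ is embedded as an even loop. Then the double cover extends over $W$. Doubling produces a new pair $(Q',B)$, with double branched cover $(X',c')$.

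\begin{corollary}\label{cor:top}
In this situation, if $\pi_1(U)$ is good and the hypothesis of Proposition \ref{prop:scob} holds, then $(X',c')$ is topologically equivalent to $(X,c)$.
\end{corollary}
\begin{proof}
Extend the homeomorphism $U\to U'$ by the identity. The double cover extends over $((Q-B)\times[0,1])\cup W$, and in that space our homeomorphism is homotopic to the inclusion. So it lifts to an equivariant homeomorphism $X-F\to X'-F$. The lift extends over $F$, because the map downstairs is the identity near $B$.
\end{proof}

\section{Real Seiberg--Witten theory}\label{sec:RSW}

\subsection{The Real degree}
We follow \cite{Bar}. A \emph{Real spin$^c$ structure} is a spin$^c$ structure together with an anti-linear involutive lift of $c$ to the spinors that respects Clifford multiplication. A \emph{Real spin structure} is a spin structure together with a lift of $c$ whose square is $-1$. It induces a Real spin$^c$ structure, whose isomorphism class does not depend on the sign of the lift.

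The symbols $b_1(X)^{-c}$ and $b_+(X)^{-c}$ denote the dimensions of the anti-invariant parts of $H^1$ and $H^2_+$, and
\[
d(\fs):=\frac{c_1(\fs)^2-\sigma(X)}{8}.
\]
When $b_1(X)^{-c}=0$ and $d(\fs)=b_+(X)^{-c}$, the Real Bauer--Furuta map has a degree $\deg_R(X,c,\fs)\in\Z$, defined up to sign. We need the following facts.

\begin{theorem}[{\cite[Propositions 1.3, 1.9 and 5.9, Theorem 1.13]{Bar}}]\label{thm:facts}
Assume that $b_1^{-c}=0$ and $d=b_+^{-c}$ for all triples below.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item The degree vanishes if $d$ is odd, and it is odd if $d=0$.
\item If $d=0$, if $\fs$ comes from a Real spin structure, and if there is an invariant metric of positive scalar curvature, then the degree is $\pm1$.
\item For $i=1,2$, let $(X_i,c_i,\fs_i)$ have $d(\fs_i)$ even, and let $T_i$ be a fixed torus of self-intersection zero. Glue the manifolds $X_i-\Int\nu T_i$ by an equivariant orientation-reversing diffeomorphism that matches the Real spin$^c$ structures. Up to sign, the degree of the result is the product of the two degrees.
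\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.32]{Miy}}]\label{thm:Miy}
The double cover of $S^4$ branched along $\tau^0\rho^1(P)$ has Real degree $\pm3$ for its unique Real spin$^c$ structure.
\end{theorem}

\subsection{Cutting along three-tori}
Let $\wt{\mathbb{T}}\to\mathbb{T}$ be a connected double cover of a $3$-torus. The covering involution is translation by any odd class $w$. Comparing with the translation-invariant framing identifies spin structures on $\wt{\mathbb{T}}$ with homomorphisms
\[
\varepsilon:H_1(\wt{\mathbb{T}})\longrightarrow\{\pm1\}.
\]
For a primitive class $v$, we have $\varepsilon(v)=-1$ exactly when the induced spin structure on the linear circle $v$ bounds. Equivalently, the spin structure extends over the filling along $v$. A lift of the involution has square $\varepsilon(2w)$. So there are four Real spin structures, namely those with $\varepsilon(2w)=-1$.

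A spin structure on $\wt N=S^1\times E$ is determined by $\varepsilon(t)$ and $\varepsilon(\mu)$. It has $\varepsilon(\lambda)=-1$, since $\lambda$ bounds a Seifert surface. By \eqref{eq:x}, it is Real precisely when $\varepsilon(t)=1$. We write $\fs_\pm$ for the Real spin structure with $\varepsilon(\mu)=\pm1$.

\begin{lemma}\label{lem:spin}
Let $A$ be $N$, or the product of $S^1$ with $T^2$, $S^1\times D^2$, $B^3$ or a punctured torus. Let $\wt A$ be the double cover pulled back from the base circle. Then every Real spin$^c$ structure on $\wt A$ comes from a Real spin structure. On $\wt{\mathbb{T}}$, the four Real spin structures give distinct Real spin$^c$ structures.
\end{lemma}
\begin{proof}
Each $\wt A$ has a Real spin structure; in the product cases, take the bounding structure on the circle factor. Real spin$^c$ structures form a torsor over $H^2(A;\Z_-)$, where $\Z_-$ is the local system of the cover \cite[Section 2]{Bar}. Twisting a Real spin structure by $a\in H^1(A;\Z_2)$ changes the Real spin$^c$ structure by the Bockstein of $a$ for the sequence $0\to\Z_-\to\Z_-\to\Z_2\to0$.

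The cohomology of the fiber of $A$ is torsion-free, and the monodromy acts trivially on it. The Wang sequence therefore gives $H^2(A;\Z_-)\cong H^1(\text{fiber};\Z)\otimes\Z_2$. This group is annihilated by $2$, so the Bockstein is onto. For $A=\mathbb{T}$ the group has order four, which proves the last statement.
\end{proof}

Every Real gauge transformation of $\wt{\mathbb{T}}$ is homotopic to $\pm1$ \cite[Proposition 2.1]{Bar}. Hence Real spin$^c$ structures that agree along a separating $\wt{\mathbb{T}}$ glue in a unique way up to isomorphism.

A copy of $\wt{\mathbb{T}}$ with a Real spin structure $\varepsilon$ bounds two kinds of \emph{caps}. Each is a copy of $T^2\times D^2$ over which the involution and $\varepsilon$ extend. Let $v\in H_1(\mathbb{T})$ be primitive.
\begin{itemize}[leftmargin=2em]
\item If $v$ is even and $\varepsilon(v)=-1$, filling along $v$ gives a \emph{free cap}, on which the involution is free.
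\item If $v$ is odd, filling along $2v$ gives a \emph{branched cap}, whose core torus is fixed.
\end{itemize}

By a \emph{piece} we mean a compact connected $4$-manifold $\wt A$ with an orientation-preserving involution and a Real spin$^c$ structure $\fs$, whose boundary consists of copies of $\wt{\mathbb{T}}$. Caps and $3$-tori have no anti-invariant real cohomology, and caps have signature zero. Since $c_1(\fs)$ is anti-invariant, the numbers $b_1^{-c}$, $b_+^{-c}$ and $d$ of the capped-off manifold do not depend on the caps. They are also additive under gluing pieces along one torus. We consider only pieces for which $b_1^{-c}=0$ and $d=b_+^{-c}$ is even.

\begin{lemma}\label{lem:delta}
All ways of capping off a piece with nonempty resulting fixed locus give the same absolute degree, which we denote by $\delta(\wt A,\fs)$. This number is multiplicative when two pieces are glued along one boundary torus, provided that the union has nonempty boundary or nonempty fixed locus.
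\end{lemma}
\begin{proof}
It suffices to compare an arbitrary cap $H$ with a branched cap $H'$ on the same boundary component. The manifold closed up with $H$ is the fiber sum, as in Theorem \ref{thm:facts}(c), of the one closed up with $H'$ and the manifold $H\cup-H'$. The latter is $T^2\times S^2$ or a finite quotient of $S^1\times S^3$. It has a metric of positive scalar curvature invariant under an action of $T^3$ that contains the involution. Its degree is $\pm1$ by Theorem \ref{thm:facts}(b), which proves the first statement.

For the second, close up both pieces with the same branched cap along the common torus, and apply Theorem \ref{thm:facts}(c).
\end{proof}

\subsection{Computations}

\begin{proposition}\label{prop:block}
For either orientation of $\wt N$, we have $\delta(\wt N,\fs_+)=3$ and $\delta(\wt N,\fs_-)=1$.
\end{proposition}
\begin{proof}
Let $\fu$ be the spin structure on $S^1\times Y$ that is non-bounding on the circle factor, so that $\varepsilon(t)=1$. Let $c_1=\operatorname{id}\times\tau$. Put $G:=S^1\times(Y-\Int\nu L)$, and let $\mu_L,\lambda_L$ be the meridian and the Seifert longitude of $L$. On $\partial G$ we have
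\begin{equation}\label{eq:u}
\varepsilon(t)=1,\qquad \varepsilon(\mu_L)=\varepsilon(\lambda_L)=-1 .
\end{equation}
These values determine $\fu|_G$.

\smallskip\noindent\textbf{Step 1:} $\delta(G,c_1,\fu)=3$ for either orientation.

By \cite[Proposition 2.1]{HKM}, the pair $(S^4,\tau^0\rho^1(P))$ is obtained from the unknotted pair by replacing the neighborhood of a torus $T$ with $S^1\times E(P)=G/\langle c_1\rangle$. The gluing sends $\mu_P$ to an odd class and $\lambda_P$ to a meridian of $T$. It sends $t-\lambda_P$ to a curve that bounds a framed disk disjoint from $T$ and from the unknot.

Upstairs, the piece $S^4-\Int\nu\wt T$ has $\delta=1$, since the linear involution on $S^4$ has degree $\pm1$. On its boundary, $\varepsilon(\mu_L)=\varepsilon(\lambda_L)=\varepsilon(t-\lambda_L)=-1$, which agrees with \eqref{eq:u}. So Theorem \ref{thm:Miy} and Lemma \ref{lem:delta} give $\delta(G,c_1,\fu)=3$. Reflection in the circle factor reverses orientation and preserves $c_1$ and $\fu$. Hence the value is the same for both orientations.

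\smallskip\noindent\textbf{Step 2:} The pieces $(G,c_1,\fu)$ and $(G,c_2,\fu)$ are isomorphic.

Take a map $E(P)\to S^1$ that induces the abelianization and is linear on the boundary, and lift it to the double covers. This gives $h:Y-\Int\nu L\to S^1$ with $h(\tau y)=h(y)+\frac12$. The diffeomorphism $(\theta,y)\mapsto(\theta+h(y),y)$ of $G$ conjugates $c_1$ to $c_2$. It fixes $t$ and $\lambda_L$ and sends $\mu_L$ to $\mu_L+t$. Since $\varepsilon(t)=1$, it preserves \eqref{eq:u}.

\smallskip\noindent\textbf{Step 3:} Conclusion.

The restriction of $\fu$ to $\wt N$ has $\varepsilon(m)=\varepsilon(\lambda)=-1$, so it is $\fs_+$. With the involution $c_2$, both $G$ and $\wt N$ are obtained from $S^1\times(E-\Int\nu L)$ by attaching one free cap. Therefore
\[
\delta(\wt N,\fs_+)=\delta(G,c_2,\fu)=3 .
\]
The structure $\fs_-$ extends over $\wt N(\mu)=S^1\times S^3$. Repeating Steps 2 and 3 with $S^3$ in place of $Y$ identifies $\delta(\wt N,\fs_-)$ with the absolute degree of $(S^1\times S^3,\operatorname{id}\times\tau)$. This equals $1$ by Theorem \ref{thm:facts}(b).
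\end{proof}

Let $T\subset Q-B$ be a torus with trivial normal bundle. A \emph{block surgery} along $T$ replaces $\nu T$ by $N$, sending $\lambda$ to a meridian of $T$, $x$ to an odd class, and $\mu$ to an even class. Let $(X',c')$ be the resulting double branched cover. For a Real spin$^c$ structure $\fs$ on $X$, let $\varepsilon_\fs$ describe its restriction to $\partial\nu\wt T=\partial\wt N$.

\begin{proposition}\label{prop:surgery}
Suppose that $b_1(X)^{-c}=0$ and that $b_+(X)^{-c}$ is even. A block surgery preserves $b_1^{-c}$ and $b_+^{-c}$. Agreement outside $\nu\wt T$ defines a bijection $\fs\mapsto\fs'$ between the Real spin$^c$ structures of $X$ and $X'$, and this bijection preserves $d$. If $d(\fs)=b_+(X)^{-c}$, then
\[
|\deg_R(X',c',\fs')|=\begin{cases}3\,|\deg_R(X,c,\fs)|&\text{if }\varepsilon_\fs(\mu)=1,\\ |\deg_R(X,c,\fs)|&\text{if }\varepsilon_\fs(\mu)=-1.\end{cases}
\]
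\end{proposition}
\begin{proof}
By Lemma \ref{lem:spin}, each of $\nu\wt T$ and $\wt N$ has exactly two Real spin$^c$ structures. In both cases their boundary values are the two homomorphisms with $\varepsilon(2x)=\varepsilon(\lambda)=-1$. This gives the bijection. Like a cap, $\wt N$ has signature zero and no anti-invariant real cohomology, so $b_1^{-c}$, $b_+^{-c}$ and $d$ are unchanged.

Since $\nu\wt T$ is a free cap, we have $|\deg_R(X,c,\fs)|=\delta(X-\Int\nu\wt T,\fs)$. The formula now follows from Lemma \ref{lem:delta} and Proposition \ref{prop:block}.
\end{proof}

\begin{corollary}\label{cor:doubling}
Under the same assumptions, a doubling of type \textup{(I)} multiplies every absolute degree by $9$. A doubling of type \textup{(II)} multiplies $|\deg_R(X,c,\fs)|$ by $9$ if $\varepsilon_\fs(\mu)=1$, and preserves it otherwise.
\end{corollary}
\begin{proof}
A doubling of type (II) consists of two block surgeries along parallel tori, and these have the same value of $\varepsilon_\fs(\mu)$.

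By Remark \ref{rmk:loops}(a), replacing $S^1\times B^3$ with $\pm Z$ is a block surgery along $S^1\times O$ in which $m$ is glued to the Seifert longitude of $O$. By Lemma \ref{lem:spin}, $\fs$ comes from a Real spin structure on the double cover of $S^1\times B^3$. There both $m$ and $\lambda$ bound framed disks. Hence $\varepsilon_\fs(\mu)=\varepsilon_\fs(m)\,\varepsilon_\fs(\lambda)=1$. A doubling of type (I) consists of two such replacements.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Assume \eqref{eq:star}. Then $b_+(X)^{-c}$ is even by Theorem \ref{thm:facts}(a). Following \cite{JT}, we use the smooth invariant
\[
\md(X,c):=\min\bigl\{|\deg_R(X,c,\fs)| : d(\fs)=b_+(X)^{-c},\ \deg_R(X,c,\fs)\neq0\bigr\}.
\]
Call $(X',c')$ an \emph{amplification} of $(X,c)$ if it is obtained by doublings and has the following properties.
\begin{itemize}[leftmargin=2em]
\item $(X',c')$ is topologically equivalent to $(X,c)$.
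\item $X'$ is orientation-preservingly diffeomorphic to $X$.
\item Under the bijection of Proposition \ref{prop:surgery}, each absolute degree is multiplied by a positive multiple of $9$.
\end{itemize}

\begin{proposition}\label{prop:loop}
Let $U\subset Q-B$ be a compact, connected, codimension-zero submanifold with good fundamental group. Let $\gamma\subset\Int U$ be an odd loop with $\gamma^4=1$ in $\pi_1(U)$, whose preimage in $X$ is null-homotopic. Then a doubling of type \textup{(I)} along $\gamma$ is an amplification.
\end{proposition}
\begin{proof}
Deleting a loop does not change $\pi_1(U)$, so Corollary \ref{cor:top} gives the topological equivalence. The manifold $X'$ is obtained by replacing the neighborhoods of two null-homotopic loops with $\pm\wt Z$. Here $\wt Z$ is the complement of the loop $2x$ in $S^1\times Y$. Hence $X'\cong X$ by Lemma \ref{lem:standard}(b) and Remark \ref{rmk:loops}(b). The statement on degrees is Corollary \ref{cor:doubling}.
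\end{proof}

\begin{proposition}\label{prop:rim}
Suppose that $\pi_1(X-F)$ is good. Suppose also that $F$ contains a punctured torus $S$, with a normal framing whose push-off $S\to X-F$ is trivial on fundamental groups. Then $(X,c)$ has an amplification.
\end{proposition}
\begin{proof}
The framing identifies the part of $\nu B-B$ lying over $S$ with $S\times S^1\times(0,1]$, where the last coordinate is the radius. Let $\alpha_1,\alpha_2,\alpha_3\subset\Int S$ be simple closed curves representing the three nonzero classes of $H_1(S;\Z_2)$. Choose $1>r_1>r_2>r_3>0$. For $i=1,2,3$ in turn, perform a doubling of type (II) along
\[
T_i:=\alpha_i\times S^1\times\{r_i\}.
\]
Use the product framing, with $x$ corresponding to $S^1$ and $\mu$ to $\alpha_i$. Take the two parallel copies of $T_i$ to lie over disjoint parallel copies of $\alpha_i$.

\smallskip\noindent\emph{Topological type.} Let $U$ be the complement of the open tubular neighborhood of $B$ of some radius between $r_2$ and $r_1$. Its fundamental group is an extension of $\Z_2$ by $\pi_1(X-F)$, so it is good. The outward push-off of $\alpha_1$ slides radially into $Q-\Int\nu B$, where it is null-homotopic. So Proposition \ref{prop:scob} and Corollary \ref{cor:top} apply to the first doubling. The new exterior is homeomorphic to $U$ rel boundary. Hence the hypotheses continue to hold, with a thinner tubular neighborhood, and the same argument applies to $T_2$ and then to $T_3$.

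\smallskip\noindent\emph{Smooth type.} Consider one block surgery, lying over a copy $\alpha$ of $\alpha_i$. In a neighborhood $\alpha\times B^3\subset X$, the preimage of the torus is $\alpha\times O$. The Seifert longitude of $O$ is glued to $2x$. By Remark \ref{rmk:loops}(a), the surgery replaces $\alpha\times B^3$ with the complement of the loop $\mu$ in $\pm\wt N(2x)$. The curve $\alpha$ is null-homotopic, because its push-off is. So the diffeomorphism type is unchanged by Lemma \ref{lem:standard}(a) and Remark \ref{rmk:loops}(b).

\smallskip\noindent\emph{Degrees.} Let $\fs$ be a Real spin$^c$ structure on $X$. By Lemma \ref{lem:spin}, over $S\times S^1\times(0,1]$ it comes from a Real spin structure, which induces a spin structure on $S$. For the torus $T_i$, we have $\varepsilon_\fs(\mu)=1$ exactly when this structure is non-bounding on $\alpha_i$. The earlier doublings occur at larger radii and do not affect this condition. Let $q:H_1(S;\Z_2)\to\Z_2$ be the associated quadratic form, which equals $1$ on the non-bounding curves \cite{Joh}. Then
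\[
q(\alpha_1)+q(\alpha_2)+q(\alpha_3)=\alpha_1\cdot\alpha_2=1 .
\]
So one or three of the curves are non-bounding. By Corollary \ref{cor:doubling}, the absolute degree is multiplied by $9$ or by $9^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find an amplification in each case.

Suppose that $F_0\subset F$ is a sphere with self-intersection $e$ not divisible by $4$, and let $B_0$ be its image. Let $U$ be a collar $\partial\nu B_0\times[0,1]$ in $Q-B$. Since $B_0$ has self-intersection $2e$, the group $\pi_1(U)$ is cyclic of order $2|e|$, generated by a meridian $\mu_B$. Let $k$ be the odd part of $|e|$, and put $\gamma=\mu_B^k$. This loop is odd, and $\gamma^4=1$. Its preimage is a power of a meridian of $F$, so it is null-homotopic in $X$. Thus Proposition \ref{prop:loop} applies.

Suppose that $F_0\subset F$ is a projective plane, and let $U$ be the corresponding collar. For some integer $e$,
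\[
\pi_1(U)=\langle a,\mu_B\mid a\mu_Ba^{-1}=\mu_B^{-1},\ a^2=\mu_B^{e}\rangle .
\]
This group is finite if $e\neq0$ and infinite dihedral if $e=0$, so it is good. Conjugating the second relation by $a$ gives $\mu_B^{2e}=1$. Both $a$ and $a\mu_B$ have square $\mu_B^e$, and one of them is odd; call it $\gamma$. Then $\gamma^4=1$, and the preimage of $\gamma$ is again homotopic to a power of a meridian of $F$. Thus Proposition \ref{prop:loop} applies.

Under condition (2), let $U=Q-\Int\nu B$. The order of $\pi_1(U)$ is finite and not divisible by $8$. If $k$ is its odd part, then Proposition \ref{prop:loop} applies to $\gamma=\mu_B^k$.

Under condition (3), let $F_0$ be the component in question. If $F_0$ is nonorientable, its meridian is conjugate to its own inverse. Then $\pi_1(X-F)$ has order at most $2$, and (2) holds. Otherwise $F_0$ contains a punctured torus $S$. For any framing, the push-off homomorphism from the free group $\pi_1(S)$ to the cyclic group $\pi_1(X-F)$ lifts to $\Z$. Changing the framing by the negative of this lift makes the homomorphism trivial. So Proposition \ref{prop:rim} applies.

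Conditions \eqref{eq:star} and (1)--(3) pass to an amplification. We can therefore iterate, obtaining pairs $(X_n,\hat c_n)$ with $(X_0,\hat c_0)=(X,c)$. Transport $\hat c_n$ to an involution $c_n$ on $X$ by an orientation-preserving diffeomorphism $X_n\to X$, taken to be the identity for $n=0$. All the $c_n$ are topologically equivalent. They are pairwise smoothly inequivalent, because
\[
\md(X,c_{n+1})\geq9\md(X,c_n)>0 .
\]

The doublings and the homeomorphisms of the quotients are supported away from $B$. After composing with the involution if necessary, the lifted homeomorphisms are the identity near a chosen fixed point. They therefore extend over equivariant blow-ups performed near that point. The blown-up pair satisfies \eqref{eq:star} by \cite[Theorem 3.3]{JT}, and the computation of degrees above applies to it without change. Hence the family remains exotic.

Finally, suppose that $b_1(X)=0$. An anti-symplectic involution with $b_+^{-c}$ even has a Real spin$^c$ structure of degree $\pm2$ \cite[Theorem 3.6]{JT}. For $n\geq1$, all degrees of $c_n$ are divisible by $9$. So $c_n$ is not anti-symplectic.
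\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotopy}]
Under (1) or (2), the quotient $Q_n$ of $X_n$ is obtained from $Q$ by replacing the neighborhoods of $2n$ parallel copies of $\gamma$ with $\pm Z$. These loops are null-homotopic in $Q$, so they lie in a $4$-ball $D$. By Lemma \ref{lem:standard}(c) and Remark \ref{rmk:loops}(b), there is a diffeomorphism $g_n:Q_n\to Q$ that is the identity outside $D$. Put $B_n:=g_n(B)$.

Proposition \ref{prop:scob} gives a homeomorphism $h_n:(Q,B)\to(Q_n,B)$, which comes from a product structure on a cobordism from $Q$ to $Q_n$. Any class in $H_2(Q)$ is represented by a surface disjoint from $D$. The copies of this surface in $Q$ and $Q_n$ are parallel in the cobordism. Hence $g_nh_n$ acts trivially on $H_2(Q)$. By Perron \cite{Per} and Quinn \cite{Qui} (see also \cite{GGHKP}), it is topologically isotopic to the identity. It carries $B$ to $B_n$.

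Since $Q$ is simply-connected, the double cover branched along $B_n$ is unique. A smooth isotopy from $B_n$ to $B_{n'}$ would therefore give a smooth equivalence between $c_n$ and $c_{n'}$. This forces $n=n'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symplectic}]
Condition \eqref{eq:star} holds by \cite[Proposition 11.2]{Bar}. The surface $F$ is Lagrangian, so each spherical component has self-intersection $-2$. Thus (1) holds if some component has positive Euler characteristic. Otherwise (3) holds.
\end{proof}

\section{K3 surfaces, projective planes and lens spaces}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Averaging a K\"ahler form gives one with $c^*\omega=-\omega$, and $b_+(X)=3$. By Corollary \ref{cor:symplectic}, it suffices to show that $\pi_1(X-F)$ is generated by a meridian when $F$ has no spherical component. In that case, Nikulin's classification \cite{Nik} says that $F$ is either a connected orientable surface of genus $g\geq1$ or a union of two tori. After a hyperk\"ahler rotation, $c$ is holomorphic and $F$ is a smooth complex curve; see \cite{DIK}.

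If $g\geq2$, then $F\cdot F>0$, so the rotated surface is projective. By Nori's theorem \cite[Corollary 2.5]{Nor}, $\pi_1(X-F)$ is abelian. Since this group is normally generated by a meridian, it is generated by one.

In the remaining cases, $F$ consists of one or two regular fibers of an elliptic fibration. The complement of one regular fiber in a K3 surface is simply-connected \cite[Chapter 3]{GS}. If there are two fibers, choose a disk in the base that contains their images and no critical values. Then $X-F$ is the union of a simply-connected manifold and the product of $T^2$ with a twice-punctured disk. Van Kampen's theorem gives $\pi_1(X-F)\cong\Z$, generated by either meridian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RP2}]
Let $(X,c)$ be the double branched cover of the projective plane $B\subset S^4$. We check \eqref{eq:star}, as in \cite{Miy}. Since $H_1(S^4-B)=\Z_2$, every finite $2$-group quotient of $\pi_1(S^4-B)$ has order at most $2$. It follows that $H_1(X;\Z_2)=0$. So $H_1(X)$ has odd order, and $\chi(X)=3$ gives $b_2(X)=1$.

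Orient $S^4$ so that $X$ is negative definite, and let $e$ generate $H^2(X)/\mathrm{torsion}$. Then $c^*e=-e$, because $H^2(S^4;\mathbb{Q})=0$. The spin$^c$ structures with $c_1=e$ modulo torsion form a set of odd cardinality. Hence the involution $\fs\mapsto\overline{c^*\fs}$ fixes one of them, and this one admits a Real structure \cite[Proposition 2.2]{Bar}. It has $d(\fs)=0=b_+(X)^{-c}$, so its degree is odd by Theorem \ref{thm:facts}(a). Condition (1) holds, and Theorem \ref{thm:isotopy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lens}]
Let $X$ be the Hirzebruch surface $\mathbb{F}_2$, and let $c$ rotate each fiber through $\pi$, fixing two sections of self-intersection $\pm2$. The spin structure is Real, and $d=b_+(X)^{-c}=0$. So \eqref{eq:star} holds by Theorem \ref{thm:facts}(a). The exterior of $B$ in $Q$ is $U_0=L(4,1)\times[0,1]$. Let $U_n$ be obtained from it by $n$ doublings of type (I) along parallel copies of a meridian. By Proposition \ref{prop:scob}, $U_n$ is homeomorphic to $U_0$ rel boundary. By Corollary \ref{cor:doubling}, the corresponding double branched cover has $\md=9^n\md(X,c)$.

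Let $U_n\to U_{n'}$ be an orientation-preserving diffeomorphism. Since $L(4,1)$ has no orientation-reversing self-diffeomorphism, this map preserves each end. Every self-diffeomorphism of $L(4,1)$ is isotopic to the identity or to complex conjugation \cite{Bon}. Both of these extend over the disk bundle, preserving the zero section. So we obtain a diffeomorphism $(Q_n,B)\to(Q_{n'},B)$. It lifts to the double branched covers, because $\Z_4$ has a unique subgroup of index two. Therefore $n=n'$.
\end{proof}

\end{document}
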